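\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Proofs of five conjectured Ramanujan-like series for $1/\pi^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{WZ-method; modular equations; Ap\'ery-like numbers; Ramanujan-like series for $1/\pi^2$; supercongruences}

\begin{abstract}
We construct WZ-pairs from modular equations. With them we prove the formula
\[
\sum_{n=0}^{\infty}\frac{\left(\frac12\right)_n\left(\frac14\right)_n\left(\frac34\right)_n\left(\frac16\right)_n\left(\frac56\right)_n}{(1)_n^5}\,\frac{(-1)^n}{2^{10n}}\,(1640n^2+278n+15)=\frac{256\sqrt3}{3\pi^2},
\]
conjectured by Guillera in 2003. We also prove four non-hypergeometric series for $1/\pi^2$ conjectured by Sun and by Almkvist and Guillera, together with their supercongruences.
\end{abstract}

\maketitle

\section{The WZ-method and modular equations}

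Two functions $F(n,k)$ and $G(n,k)$ form a WZ-pair \cite{WZ} when
\begin{equation}\label{wz}
F(n+1,k)-F(n,k)=G(n,k+1)-G(n,k).
\end{equation}
If $G(n,0)=0$, then adding these equations for $0\le k<K$ gives
\begin{equation}\label{sum}
\sum_{k<K}F(n+1,k)-\sum_{k<K}F(n,k)=G(n,K).
\end{equation}
Usually $F$ and $G$ are hypergeometric terms. Here they will be integrals, and we will need to evaluate them only along one line of the $(n,k)$-plane. Summation along a slanted line is a known device; see \cite{Ze} and \cite{Gu11}.

Let $\theta=y\,d/dy$, and consider the operator
\[
L=\theta^3-y(2\theta+1)(a\theta^2+a\theta+b)+cy^2(\theta+1)^3,
\]
whose leading coefficient is $Q=1-2ay+cy^2$. Its unique power series solution $T(y)=\sum t_ny^n$ with $t_0=1$ is determined by
\begin{equation}\label{rec}
(n+1)^3t_{n+1}=(2n+1)(an^2+an+b)\,t_n-cn^3t_{n-1}.
\end{equation}
For $(a,b,c)=(10,4,64)$, $(7,3,81)$ and $(16,8,256)$, the numbers $t_n$ are, respectively,
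\begin{gather*}
\alpha_n=\sum_{i}\binom ni^2\binom{2i}{i}\binom{2n-2i}{n-i},\qquad
\delta_n=\sum_{i}(-1)^i3^{n-3i}\frac{(3i)!}{i!^3}\binom n{3i}\binom{n+i}{i},\\
\beta_n=\sum_{i=0}^n\binom{2i}{i}^2\binom{2n-2i}{n-i}^2;
\end{gather*}
see \cite{ASZ}. The first two are the Domb numbers and the Almkvist--Zudilin numbers. Differentiation gives Lagrange's identity
\begin{equation}\label{lag}
f\,Lg+g\,Lf=\theta[f,g],
\end{equation}
where
\[
[f,g]=Q\,(f\,\theta^2g-\theta f\,\theta g+g\,\theta^2f)+(cy^2-ay)\,\theta(fg)+(cy^2-2by)\,fg.
\]

We will use the following five substitutions. In each row $\mu=1/(1-\kappa y)$ and $\nu=C\eta/\mu$, where $\eta=\theta x/x$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c|c}
 &(a,b,c)&s&\kappa&x&C&\nu\\ \hline
\mathrm{I}&(10,4,64)&\frac13&16&-108y\mu^3&1&1+32y\\
\mathrm{II}&(10,4,64)&\frac13&4&108y^2\mu^3&4&8(1+2y)\\
\mathrm{III}&(7,3,81)&\frac14&27&-256y\mu^4&1&1+81y\\
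\mathrm{IV}&(16,8,256)&\frac14&-16&256y(1-16y)^2\mu^4&1&\frac{1-96y+256y^2}{1-16y}\\
\mathrm{V}&(16,8,256)&\frac14&8&256y^2(1-16y)\mu^4&4&\frac{8(1-16y-64y^2)}{1-16y}
\end{array}
\]
Every row satisfies
\begin{equation}\label{two}
\mu^2Q\eta^2=C(1-x),\qquad [\mu,\mu]=-Cs(1-s)\,x.
\end{equation}
Indeed, we have
\[
[\mu,\mu]=\mu^4\left\{\kappa y(2+\kappa y)Q+\kappa y(1-\kappa y)\,\theta Q+(cy^2-2by)(1-\kappa y)^2\right\},
\]
and after division by $\mu^4$ both equations in \eqref{two} are identities between polynomials of degree at most four, which are checked by expanding.

Now let $f=\mu x^\lambda$, with any exponent $\lambda$ and any branch. From the definition of the bracket and \eqref{two}, we get
\[
\frac{[f,f]}{x^{2\lambda}}=\lambda^2\mu^2Q\eta^2+\lambda\,\frac{\theta(\mu^2Q\eta^2)}{\eta}+[\mu,\mu]
=C\left(\lambda^2-(\lambda+s)(\lambda+1-s)x\right).
\]
As $2fLf=\theta[f,f]$, it follows that
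\begin{equation}\label{key}
L(\mu x^\lambda)=\nu x^\lambda\left(\lambda^3-(\lambda+\tfrac12)(\lambda+s)(\lambda+1-s)\,x\right).
\end{equation}
With the rising factorial $(z)_n=\Gamma(z+n)/\Gamma(z)$, put
\begin{equation}\label{An}
A_n=\frac{(\frac12)_n(s)_n(1-s)_n}{(1)_n^3}\sim\frac{\sin\pi s}{(\pi n)^{3/2}},
\qquad A(x)=\sum_{n=0}^\infty A_nx^n.
\end{equation}
Then \eqref{key} says that
\begin{equation}\label{er}
Le_n=r_n-r_{n+1},\qquad\text{where}\quad e_n=A_n\mu x^n,\quad r_n=n^3A_n\nu x^n.
\end{equation}
Summing over $n$, we obtain, for small $y$,
\begin{equation}\label{trans}
T(y)=\mu A(x).
\end{equation}
The transformations \eqref{trans} are known. For rows I--III see \cite{CCL}, \cite{Ro} and \cite{CZ}; rows IV and V follow from Clausen's formula and quadratic transformations. Rows I and II together express the modular equation of degree $2$ in Ramanujan's theory of signature $3$.

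It is the term-by-term form \eqref{er} that produces WZ-pairs. Suppose that we have a second telescoping family for the same operator,
\begin{equation}\label{fg}
Lf_k=g_{k+1}-g_k,\qquad g_0=0.
\end{equation}
For an oriented interval $J$, define
\begin{equation}\label{pair}
F(n,k)=\int_J r_nf_k\,\frac{dy}{y},\qquad G(n,k)=\int_J e_ng_k\,\frac{dy}{y}.
\end{equation}
Integrating \eqref{lag} with $f=e_n$ and $g=f_k$, we see that \emph{equation \eqref{wz} holds whenever its four integrals converge and $[e_n,f_k]$ tends to zero at both ends of $J$.}

\section{Guillera's series for $1/\pi^2$}

In this section $x,\mu,\nu,e_n,r_n$ belong to row I, and $\tilde x,\tilde\mu,\tilde\nu$ to row II. We take $J=(\frac14,\infty)$, where $\xi=-1/\tilde x$ is positive. The second family comes from an expansion at $\tilde x=\infty$. Let
\begin{gather*}
B_k=\frac{(\frac12)_k^3}{(1)_k(\frac56)_k(\frac76)_k},\\
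f_k=(-1)^kB_k\,\tilde\mu\,\xi^{k+1/2},\qquad
g_k=(-1)^kk\left(k^2-\tfrac1{36}\right)B_k\,\tilde\nu\,\xi^{k-1/2}.
\end{gather*}
Then $g_{k+1}=-(-1)^k(k+\frac12)^3B_k\tilde\nu\,\xi^{k+1/2}$, so \eqref{fg} is the case $\lambda=-k-\frac12$ of \eqref{key} for row II.

We check that \eqref{wz} holds for $0\le k<2n$. As $y\to\infty$, the bracket $[e_n,f_k]$ and the four products to be integrated against $dy/y$ are $O(y^{k+1/2-2n})$. At $y=\frac14$ these four products are bounded. Since $Q(\frac14)=0$, the bracket is there $(y-\frac14)^{-1/2}$ times a holomorphic function. Its derivative is bounded by \eqref{lag}, so this holomorphic function vanishes at $\frac14$, and the bracket tends to zero.

We now set
\[
S_n=\sum_{k<n}F(2n,k),\qquad S_0=0.
\]
Two applications of \eqref{sum} give
\begin{equation}\label{step}
S_{n+1}-S_n=G(2n,n)+F(2n+1,n)+G(2n+1,n+1).
\end{equation}
To evaluate the integrals we substitute $y=(3+w)/(16w)$, with $0<w<1$. The measure $dy/y$ becomes $3\,dw/(w(3+w))$, and
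\begin{align*}
x&=\frac{w^2(3+w)}{4},&\mu&=-\frac w3,&\nu&=\frac{3(2+w)}{w},\\
\xi&=\frac{(1-w)^3}{w(3+w)^2},&\tilde\mu&=-\frac{4w}{3(1-w)},&\tilde\nu&=\frac{3(1+3w)}{w}.
\end{align*}
The reason for our choice of line is that the factor $3+w$ disappears from
\[
\varphi=x^2\xi=\frac{w^3(1-w)^3}{16}.
\]
Since
\[
\mu\tilde\nu=-(1+3w),\qquad \nu\tilde\mu-\frac{\mu\tilde\nu}{8}=-\frac{3(3+w)(7+w)}{8(1-w)},
\]
we find
\[
G(2n,n)=-\frac34(-1)^nn\left(n^2-\tfrac1{36}\right)A_{2n}B_n\int_0^1\varphi^{n-1/2}\,w(1+3w)\,dw
\]
for $n\ge1$, while $G(0,0)=0$. For $n\ge0$ we find
\begin{multline*}
F(2n+1,n)+G(2n+1,n+1)\\
=-\frac98(-1)^n(2n+1)^3A_{2n+1}B_n\int_0^1\varphi^{n+1/2}\,\frac{7+w}{w(1-w)}\,dw.
\end{multline*}
Both integrals reduce to Euler's Beta integral. In terms of
\[
I_n=\int_0^1\bigl(w(1-w)\bigr)^{3n-1/2}dw=\pi\,\frac{(\frac12)_{3n}^2}{(6n)!},
\]
their values are, respectively,
\[
\frac{12(10n+1)}{6n-1}\,\frac{I_n}{16^n}\qquad\text{and}\qquad\frac{15(6n+1)}{64(3n+1)}\,\frac{I_n}{16^n}.
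\]
Moreover, $9(2n+1)^3A_{2n+1}=(4n+1)(6n+1)(3n+1)A_{2n}$. Hence \eqref{step} becomes
\[
S_{n+1}-S_n=-\frac{(6n+1)A_{2n}B_nI_n}{512\,(-16)^n}\,\Bigl(128n(10n+1)+15(4n+1)(6n+1)\Bigr).
\]
The last factor is $1640n^2+278n+15$. For the other factors we have
\begin{gather*}
A_{2n}=\frac{(\frac14)_n(\frac34)_n(\frac16)_n(\frac56)_n(\frac13)_n(\frac23)_n}{(\frac12)_n^3(1)_n^3},\qquad
(6n+1)B_n=\frac{(\frac12)_n^3}{(1)_n(\frac16)_n(\frac56)_n},\\
I_n=\frac{\pi}{64^n}\,\frac{(\frac12)_n(\frac16)_n(\frac56)_n}{(1)_n(\frac13)_n(\frac23)_n}.
\end{gather*}
Therefore
\begin{equation}\label{partial}
S_N=-\frac{\pi}{512}\sum_{n<N}\frac{(\frac12)_n(\frac14)_n(\frac34)_n(\frac16)_n(\frac56)_n}{(1)_n^5}\,\frac{(-1)^n}{2^{10n}}\,(1640n^2+278n+15).
\end{equation}

It remains to find the limit of $S_n$. By its definition,
\[
S_n=(2n)^3A_{2n}\int_0^1\psi\,x^{2n}\sum_{k<n}B_k(-\xi)^k\,dw,\qquad
\psi=-\frac{12(2+w)\sqrt{1-w}}{w^{3/2}(3+w)^2}.
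\]
Observe that $0<B_k\le1$. On $(0,\frac12]$ both $x^2$ and $\varphi$ are at most $\frac1{16}$, so for $k<n$
\[
x^{2n}\xi^k=x^{2(n-k)}\varphi^k\le 16^{1-n}x^2.
\]
As $x^2\psi$ is bounded, this part of the integral is exponentially small. On $[\frac12,1]$ we have $\xi\le\frac1{49}$, so the inner sum is $1+O(\xi)$ uniformly in $n$. The function $x$ increases with $w$, and near $w=1$
\[
x=1-\tfrac94(1-w)+O\bigl((1-w)^2\bigr),\qquad \psi\sim-\tfrac94\sqrt{1-w}.
\]
By Laplace's method the integral is asymptotic to
\[
-\frac94\,\Gamma\!\left(\frac32\right)\left(\frac94\cdot2n\right)^{-3/2}=-\frac{\sqrt\pi}{3}\,(2n)^{-3/2}.
\]
With \eqref{An}, this gives $S_n\to-\sqrt3/(6\pi)$. Comparing with \eqref{partial}, we have proved our main result:
\begin{equation}\label{main}
\sum_{n=0}^{\infty}\frac{\left(\frac12\right)_n\left(\frac14\right)_n\left(\frac34\right)_n\left(\frac16\right)_n\left(\frac56\right)_n}{(1)_n^5}\,\frac{(-1)^n}{2^{10n}}\,(1640n^2+278n+15)=\frac{256\sqrt3}{3\pi^2}.
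\end{equation}

Guillera found \eqref{main} by a numerical search \cite[eq.~(2-2)]{Gu03}. It is also listed in \cite[Table 3]{AG1}, and it is case \#14 of \cite{DPVZ}. We know of no earlier proof. Several other series of the same family have been proved with hypergeometric WZ-pairs; see \cite{Gu11}, \cite{Au} and the references there. In \cite{Gu11} Guillera asked for an explanation of such formulas resembling the modular theory of the series for $1/\pi$. For \eqref{main} the proof gives one. The formula comes from a modular equation between $x$ and $\tilde x$, and its argument $-2^{-10}$ is a critical value of the modular function $x^2/\tilde x=-\varphi$.

\section{Four Ramanujan--Sato-like series for $1/\pi^2$}

We now use rows I, III, IV and V, and every list below is in this order. The interval $J$ runs from $0$ to $-\infty$ in the first two cases, and from $0$ to $\frac1{16}$ in the last two. By \eqref{rec}, the functions
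\[
f_k=t_ky^k,\qquad g_k=k^3\left(c\,t_{k-1}y^{k+1}-t_ky^k\right)
\]
satisfy \eqref{fg}.

Let $0\le k<n$. The bracket $[e_n,f_k]$ and the four products to be integrated against $dy/y$ vanish at $y=0$. In rows I and III they are $O(|y|^{k+1-2n})$ at infinity. In rows IV and V the products are regular at $y=\frac1{16}$, and the three coefficients of the bracket vanish there. Thus \eqref{wz} holds for $0\le k<n$.

Let $T_n=\sum_{k<n}t_ky^k$. Put $R_0=0$ and, for $n\ge1$,
\begin{equation}\label{Rn}
\begin{aligned}
R_n&=\sum_{k<n}F(n,k)+cn^3t_{n-1}\int_Je_ny^{n+1}\frac{dy}{y}\\
&=n^3A_n\int_Jx^n\left(\nu T_n+c\,t_{n-1}\mu y^{n+1}\right)\frac{dy}{y}.
\end{aligned}
\end{equation}
When we apply \eqref{sum} with $K=n$, the terms containing $t_{n-1}$ cancel, and we get
\[
R_{n+1}-R_n=t_n\int_J(xy)^n\left((n+1)^3A_{n+1}\,x(\nu+c\mu y^2)-n^3A_n\,\mu\right)\frac{dy}{y}.
\]
The variable $v$ in the next table runs from $0$ to $1$ along $J$ and satisfies $\mu\,dy/y=dv/v$. We define $H$ by $H\,dv=x(\nu+c\mu y^2)\,dy/y$.
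\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
 &v&x&xy&H\\ \hline
\mathrm{I}&-16y\mu&\frac{27}{4}v(1-v)^2&-\frac{27}{64}v^2(1-v)&\frac{27}{16}(4-12v+v^2)\\
\mathrm{III}&-27y\mu&\frac{256}{27}v(1-v)^3&-\frac{256}{729}v^2(1-v)^2&\frac{256}{243}(1-v)(9-36v+v^2)\\
\mathrm{IV}&32y\mu&4v(2-v)(1-v)^2&\frac14v^2(1-v)^2&4(1-v)(2-7v+v^2)\\
\mathrm{V}&8y\mu&4v^2(1-v^2)&\frac12v^3(1-v)&16v(2-2v-v^2)
\end{array}
\]
Again only Beta integrals occur. They give
\[
(n+1)^3A_{n+1}\int_0^1(xy)^nH\,dv=-h_nP_1(n),\qquad n^3A_n\int_0^1(xy)^n\frac{dv}{v}=h_nP_2(n),
\]
where the second expression is read as zero for $n=0$, and
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c|c}
 &h_n&P_1(n)&P_2(n)&P_1(n)+P_2(n)\\ \hline
\mathrm{I}&\binom{2n}{n}^2(-256)^{-n}&\frac{(2n+1)(16n+5)}{16}&\frac{n^2}{2}&\frac{40n^2+26n+5}{16}\\
\mathrm{III}&\binom{2n}{n}^2(-729)^{-n}&\frac{2(2n+1)(70n+17)}{243}&\frac{n^2}{2}&\frac{803n^2+416n+68}{486}\\
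\mathrm{IV}&\binom{2n}{n}^2\,1024^{-n}&\frac{(2n+1)(10n+1)}{32}&\frac{n^2}{2}&\frac{36n^2+12n+1}{32}\\
\mathrm{V}&\frac{(3n)!}{n!^3}\,512^{-n}&\frac{(3n+1)(n-2)}{16}&\frac{n^2}{3}&\frac{25n^2-15n-6}{48}
\end{array}
\]
Consequently,
\begin{equation}\label{partial2}
R_N=-\sum_{n<N}t_nh_n\bigl(P_1(n)+P_2(n)\bigr).
\end{equation}

We compute the limit of $R_n$ in the four cases at once. Along $J$ the function $x$ rises from $0$ to a nondegenerate maximum equal to $1$, and then falls to $0$. The maximum is at
\[
y_0=-\frac1{32},\quad-\frac1{81},\quad\frac{3-2\sqrt2}{16},\quad\frac{\sqrt2-1}{8}.
\]
Let $\rho=\frac1{16},\frac1{10},\frac1{17},\frac1{17}$. Then $|y_0|<\rho$, and
\begin{equation}\label{bound}
t_k=O\bigl(\rho^{-k}(k+1)^{-3/2}\bigr).
\end{equation}
In row I this follows from $\alpha_k\sim2\cdot16^k(\pi k)^{-3/2}$; see \cite{RS}. In the other rows it holds because the zeros of $Q$ have modulus greater than $\rho$. The maximum of $|xy|$ on $J$ is $\frac1{16},\frac{16}{729},\frac1{64},\frac{27}{512}$. Hence $\gamma=|xy|/\rho$ is at most $1$, with equality at no more than one point.

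By \eqref{An} and \eqref{bound}, the second term of \eqref{Rn} is $O(\int_J|\mu|\gamma^n|dy|)$. It tends to zero by dominated convergence, since $|\mu|\gamma$ is integrable.

For the first term, fix a small neighbourhood $U$ of $y_0$. On $J\setminus U$ we have $x\le x_1$ for some constant $x_1<1$. Using \eqref{bound} and $n\le(k+1)(n-k)$, we obtain there
\[
n^{3/2}x^n|T_n|=O\Bigl(x\sum_{k<n}(n-k)^{3/2}x_1^{\,n-k-1}\gamma^k\Bigr).
\]
The last sum is uniformly bounded and tends to zero wherever $\gamma<1$. As $x\nu/y$ is integrable on $J$, the set $J\setminus U$ contributes nothing to the limit.

On $U$ we may replace $T_n$ by $T$, with an exponentially small error. Write $x=1-\sigma^2$, where $\sigma$ is an analytic coordinate at $y_0$, positive on the side of the origin. We take $U$ to be $|\sigma|<\varepsilon$. It follows from \eqref{An} that
\[
A(1)-A(x)\sim\frac{2\sin\pi s}{\pi}\sqrt{1-x}\qquad(x\to1^-).
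\]
Now \eqref{trans} holds between $0$ and $y_0$, and $T/\mu$ is analytic at $y_0$. So on both sides of $y_0$ we have
\[
\frac{T}{\mu}=A(1)-\frac{2\sin\pi s}{\pi}\,\sigma+O(\sigma^2).
\]
Since $\nu\,dy/y=C\,dx/(\mu x)$, and $\sigma$ decreases along $J$, we get
\[
\int_Ux^n\nu T\,\frac{dy}{y}=2C\int_{-\varepsilon}^{\varepsilon}\frac T\mu\,(1-\sigma^2)^{n-1}\sigma\,d\sigma
\sim-\frac{2C\sin\pi s}{\sqrt\pi}\,n^{-3/2}.
\]
Thus $R_n\to-2C\sin^2(\pi s)/\pi^2$, and \eqref{partial2} yields the four formulas
\begin{align}
\sum_{n=0}^\infty\binom{2n}{n}^2\alpha_n\,\frac{(-1)^n}{2^{8n}}\,(40n^2+26n+5)&=\frac{24}{\pi^2},\label{s1}\\
\sum_{n=0}^\infty\binom{2n}{n}^2\delta_n\,\frac{(-1)^n}{3^{6n}}\,(803n^2+416n+68)&=\frac{486}{\pi^2},\label{s2}\\
\sum_{n=0}^\infty\binom{2n}{n}^2\beta_n\,\frac{1}{2^{10n}}\,(36n^2+12n+1)&=\frac{32}{\pi^2},\label{s3}\\
\sum_{n=0}^\infty\frac{(3n)!}{n!^3}\,\beta_n\,\frac{1}{2^{9n}}\,(25n^2-15n-6)&=\frac{192}{\pi^2}.\label{s4}
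\end{align}

Almkvist and Guillera \cite[Sect.~3.2]{AG1} discovered these series numerically from Calabi--Yau equations of order five, and Sun \cite{Su} had conjectured \eqref{s1} before them. The non-hypergeometric series of this kind for which we know earlier proofs are either squares of series for $1/\pi$ or transforms of hypergeometric series for $1/\pi^2$; see \cite{Zu07} and \cite{AG1}. The idea of obtaining the constant from the behaviour at a singular point was used for $1/\pi$ by Guillera and Zudilin \cite{GZ}.

Our method leaves some conjectures open. In particular, we have not found suitable pairs for the series of types $A*\theta$ and $B*\epsilon$ in \cite{AG1}, for the series involving $\sqrt5$ in the argument in \cite[Table 3]{AG1}, or for the further equations studied in \cite{AG2}.

\section{Supercongruences}

The partial sums \eqref{partial2} can also be reduced modulo powers of a prime $p\ge5$. We keep the notation of Section 3. By \eqref{Rn}, we have $R_p=p^3A_p\int_0^1\omega$, where
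\[
\omega=x^p\left(\nu T_p+c\,t_{p-1}\mu y^{p+1}\right)\frac{dy}{y}
=Cx^{p-1}T_{p-1}\,\frac{dx}{\mu}+t_{p-1}(xy)^{p-1}H\,dv.
\]
The functions $x$, $x/\mu$, $xy$ and $H$ are polynomials in $v$ over $\mathbb Z[\frac16]$. Hence $\omega/dv$ is a polynomial of degree less than $4p$ with $p$-integral coefficients.

Let $\mathcal C$ be the Cartier operator on $\mathbb F_p(v)\,dv$. It is additive, and
\[
\mathcal C(f^p\omega')=f\,\mathcal C\omega',\qquad \mathcal C(df)=0,\qquad \mathcal C(df/f)=df/f.
\]
In particular, it sends $v^{i-1}dv$ to $v^{j-1}dv$ if $i=jp$, and to zero if $p\nmid i$. Only $j\le4$ occurs in $\omega$, so integration term by term gives
\begin{equation}\label{cartier}
p\int_0^1\omega\equiv\int_0^1\mathcal C\omega\pmod p.
\end{equation}

We have
\[
A_n=\binom{2n}{n}\frac{(3n)!}{n!^3}\,\frac1{108^n}\quad(s=\tfrac13),\qquad
A_n=\frac{(4n)!}{n!^4}\,\frac1{256^n}\quad(s=\tfrac14).
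\]
For $0\le j<p$, the theorems of Lucas and Fermat give $A_{j+pk}\equiv A_jA_k\pmod p$. Also $A_j\equiv0$ for $ps\le j<p$. Therefore
\[
A(x)\equiv E(x)A(x)^p,\qquad E(x)=\sum_{j<ps}A_jx^j,
\]
and \eqref{trans} gives $T\equiv\mu^{1-p}E(x)\,T^p$.

By the first table, $\mu^{1-p}x^j$ is a polynomial in $y$ of degree at most $p-1-j$ whenever $j<ps$. As $T^p\equiv1+O(y^p)$, we conclude that
\[
T_p\equiv\mu^{1-p}E(x),\qquad t_{p-1}\equiv(-\kappa)^{p-1}\equiv1\pmod p.
\]
It follows that
\[
\omega\equiv C\left(\frac x\mu\right)^pE(x)\,\frac{dx}{x}+\frac c\kappa\,(xy)^p\,\frac{d\mu}{\mu}.
\]
The form $(E(x)-1)\,dx/x$ is exact modulo $p$, so
\[
\mathcal C\omega=C\,\frac{dx}{\mu}+c\,xy\mu\,dy=H\,dv.
\]
Since $A_p\equiv A_1\pmod p$ and $R_1=A_1\int_0^1H\,dv$, equation \eqref{cartier} gives $R_p\equiv p^2R_1\pmod{p^3}$. By \eqref{partial2}, this says that for every prime $p\ge5$
\begin{align*}
\sum_{n=0}^{p-1}\binom{2n}{n}^2\alpha_n\,\frac{(-1)^n}{2^{8n}}\,(40n^2+26n+5)&\equiv5p^2\pmod{p^3},\\
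\sum_{n=0}^{p-1}\binom{2n}{n}^2\delta_n\,\frac{(-1)^n}{3^{6n}}\,(803n^2+416n+68)&\equiv68p^2\pmod{p^3},\\
\sum_{n=0}^{p-1}\binom{2n}{n}^2\beta_n\,\frac{1}{2^{10n}}\,(36n^2+12n+1)&\equiv p^2\pmod{p^3},\\
\sum_{n=0}^{p-1}\frac{(3n)!}{n!^3}\,\beta_n\,\frac{1}{2^{9n}}\,(25n^2-15n-6)&\equiv-6p^2\pmod{p^3}.
\end{align*}
These follow the pattern observed by Zudilin \cite{Zu09}. The second and the fourth were conjectured in \cite[Sect.~4]{AG1}, and congruences of this kind led Sun to \eqref{s1}.

\end{document}
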